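\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\be}{{\mathbf E}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\newtheorem{sub}{}[section]

\begin{document}

\title[Unstable limits of stable bundles]{Unstable limits of stable vector
bundles on complex projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we determine how the order of instability can jump in a family
of rank-2 vector bundles on complex projective 3-space. Every jump allowed by
semicontinuity and parity occurs. In particular, stable bundles can specialize
to unstable ones without acquiring singularities. We also obtain unstable
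locally free limits of stable bundles of rank $2r$ on $\P_{2r+1}$ for every $r$.
The families are given by explicit monads. As examples we treat a family with
$c_1=-1$, $c_2=4$ and a family of topologically trivial bundles. The problem of
Koll\'ar and Peskine, in which the general member has to split, is not settled
here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article, we construct families of rank-2 vector bundles on $\P_3$ whose
general member is stable and whose special member is locally free and unstable.
More precisely, we find all pairs of integers which occur as the orders of
instability of the general and the special member of a family. The construction
works on every projective space of odd dimension at least three. At the end we
write out two examples on $\P_3$.

The {\em order of instability} of a rank-2 bundle $E$ on a projective space is
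\[
\iota(E)=\max\{\,2j-c_1(E)\ |\ H^0(E(-j))\ne0\,\}.
\]
It is invariant under twists, congruent to $c_1(E)$ modulo 2, and upper
semicontinuous in families. The bundle is stable if and only if $\iota(E)<0$.
It is unstable, that is, not semistable, if and only if $\iota(E)>0$.

On $\P_1$ the jumping of $\iota$ is classical. On $\P_2$ it was studied by
Str\o mme \cite{St}, who obtained many unstable bundles as limits of less
unstable or of stable ones. On $\P_3$ it is easy to produce unstable limits
among torsion free sheaves, but in rank 2 it is hard to keep the limit locally
free.

The best known instance of this difficulty is a question of Koll\'ar and
Peskine, see \cite[p.~278]{BC}, \cite{EH}, \cite{Ku}. They ask whether a smooth
limit of complete intersection curves in $\P_3$ is a complete intersection.
Equivalently, one asks whether a rank-2 bundle $E_0$ on $\P_3$ which is a limit
of split bundles $\ko(k)\oplus\ko(l)$, $k\ge l$, must split. This is a question
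on $\iota$. Indeed, if $\iota(E_0)=k-l$, then a nonzero section of $E_0(-k)$ has
no divisor of zeros. As $c_2(E_0(-k))=0$, it has no zeros at all, and $E_0$
splits. In positive characteristic Mohan Kumar \cite{MK} found non-split limits,
see also \cite{KPR}, so there $\iota$ can jump to a positive value. These
constructions use the Frobenius map.

We consider the same question over $\C$ without the assumption that the general
member splits. Can $\iota$ jump to a positive value in a family of rank-2
bundles on $\P_3$, and can a stable bundle have an unstable limit? We know of no
earlier example of either kind in characteristic zero. A negative answer to the
first question would have solved the Koll\'ar--Peskine problem.

Both answers are affirmative. For any integers $a<b$ of equal parity there is a
family with $\iota(E_t)=a$ for $t\ne0$ and $\iota(E_0)=b$. This is our main
result, Theorem \ref{main}. Arbitrarily large jumps occur even among
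topologically trivial bundles (Example \ref{ex2}). Corollary \ref{curves}
translates the result to smooth space curves, and Theorem \ref{higher} gives
unstable limits of stable bundles of rank $2r$ on $\P_{2r+1}$.

These results fall short of the Koll\'ar--Peskine problem itself. The general
members of our families have a cyclic, nonzero module $H^1_*$, whereas split
bundles have $H^1_*=0$. What we show is that the analogous statement for the
cyclic case is false: the limit can be arbitrarily unstable, and its module
$H^1_*$ can need arbitrarily many generators. Also, $c_2$ is not prescribed in
Theorem \ref{main}, and we do not determine the possible jumps for each fixed
pair of Chern classes.

Let us indicate the earlier work on which the construction rests. Monads are due
to Horrocks, see \cite{OSS}. Our general members are the generalized null
correlation bundles, studied on $\P_3$ by Ein \cite{Ein}. The monads of the
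special members are formed from the band matrices of the special instanton
bundles of Okonek--Spindler \cite{OS} and Spindler--Trautmann \cite{ST}, with the
coordinates replaced by forms of different degrees, as in Horrocks \cite{Ho}.
The new point is that for a suitable choice of degrees there is room for one more
band, whose entries have degree zero and serve as the parameter of the family.
Stability in higher rank is checked with exterior powers, following Hoppe
\cite{Hp} and Ancona--Ottaviani \cite{AO}, and we claim no novelty for that step.
Families of stable bundles on $\P_3$ in which the shape of the minimal monad
changes were studied by Rao \cite{Rao}.

We work over $\C$. Stability always means slope stability, and $\mu$ denotes the
slope. We write $H^i_*(F)=\bigoplus_jH^i(F(j))$. A {\em family} on $\P_n$ is a
vector bundle $\be$ on $\P_n\times\A^1$, and $E_t$ is its restriction to
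$\P_n\times\{t\}$.

\section{Monads from truncated polynomials}

\begin{sub}\label{data}{\bf The data.}\rm\
Fix positive integers $r,p,q$ and an integer $m\ge r+1$. Let $R$ be the
homogeneous coordinate ring of $\P_{2r+1}$. Choose forms
$f_0,\dots,f_r,g_0,\dots,g_r\in R$ without a common zero in $\P_{2r+1}$ such that
\[
\deg f_i=(r+1-i)p,\qquad \deg g_i=q+(r-i)p .
\]
For instance, one can take powers of the $2r+2$ coordinates. Let $t$ be the
coordinate on $\A^1$, of degree 0, and let $z$ be a further variable of degree
$p$. Then
\[
f=f_0+f_1z+\dots+f_rz^r+tz^{r+1},\qquad g=g_0+g_1z+\dots+g_rz^r
\]
are homogeneous of degrees $\phi=(r+1)p$ and $\gamma=q+rp$. We put
\[
c=mp+q,\qquad d=c+2rp=(m-1)p+\phi+\gamma .
\]
\end{sub}

\begin{sub}\label{cplx}{\bf The complex.}\rm\
The graded algebra $R[t,z]/(z^m)$ defines a sheaf of algebras
\[
\ka=\bigoplus_{i=0}^{m-1}\ko(-ip)\,z^i
\]
on $\P_{2r+1}\times\A^1$. Let $\ka_{[k,l]}$ be the sum of the summands with
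$k\le i\le l$, and let $\pr:\ka\to\ka_{[r,m-1]}$ be the projection. Consider the
complex
\begin{equation}\label{monad}
\ka_{[0,m-r-1]}(-\phi-\gamma)\xra{\ \alpha\ }\ka(-\phi)\oplus\ka(-\gamma)
\xra{\ \beta\ }\ka_{[r,m-1]},
\end{equation}
\[
\alpha(w)=(gw,-fw),\qquad \beta(a,b)=\pr(fa+gb).
\]
It is obtained from the Koszul complex of $f,g$ on $\ka$ by omitting $r$ summands
at each end.
\end{sub}

\begin{sub}\label{bundle}{\bf Proposition.}\;
The complex \eqref{monad} is a monad. Its cohomology $\be=\ker\beta/\im\alpha$ is
a vector bundle of rank $2r$ on $\P_{2r+1}\times\A^1$ with a nondegenerate
alternating form $\be\otimes\be\to\ko(-d)$. In particular $\mu(E_t)=-d/2$ for all
$t$.
\end{sub}

\begin{proof}
At a closed point, after trivializing $\ko(1)$, the fibre of $\ka$ is the algebra
$\C[z]/(z^m)$. One of the forms $f_i,g_i$ is nonzero at this point, so $f$ or $g$
has order at most $r$ in $z$. Hence the ideal $(f,g)$ of the fibre contains $z^r$,
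and $\beta$ is surjective. An element $w$ with $fw=gw=0$ is annihilated by $z^r$,
so it lies in the span of $z^{m-r},\dots,z^{m-1}$. Hence $\alpha$ is injective on
the fibre. Thus \eqref{monad} is a monad, and $\be$ is locally free of rank
$2m-2(m-r)=2r$. Its formation commutes with restriction to the fibres over $\A^1$.

Let $\epsilon:\ka\to\ko(-(m-1)p)$ be the coefficient of $z^{m-1}$. The pairing
$\epsilon(ww')$ on $\ka$ is perfect, and the orthogonal of $\ka_{[0,m-r-1]}$ is
$\ka_{[0,r-1]}=\ker(\pr)$. Therefore
\[
\langle(a,b),(a',b')\rangle=\epsilon(ab'-a'b)
\]
is a nondegenerate alternating form on the middle term, with values in $\ko(-d)$.
From $\langle\alpha(w),(a,b)\rangle=\epsilon(w(fa+gb))$ we get
$\ker\beta=(\im\alpha)^\perp$. So the form descends to a nondegenerate form on
$\be$.
\end{proof}

\section{The general member}

We use the usual cancellation of an invertible block. Let
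\[
U\to X\oplus X'\to Y\oplus Y'\to V
\]
be a complex whose component $X\to Y$ is an isomorphism. Row and column operations
split it into the direct sum of $X\to Y$ and a complex $U\to X'\to Y'\to V$. In the
latter, $U\to X'$ and $Y'\to V$ are components of the original maps.

\begin{sub}\label{general}{\bf Proposition.}\;
For $t\ne0$ the bundle $N=E_t(rp)$ is a generalized null correlation bundle,
namely the cohomology of a monad
\begin{equation}\label{ein}
\ko(-c)\to B\to\ko,\qquad
B=\bigoplus_{j=0}^{r}\bigl(\ko(-q-jp)\oplus\ko(-(m-j)p)\bigr).
\end{equation}
\end{sub}

\begin{proof}
For $0\le i\le m-r-2$ the product $fz^i$ is $tz^{i+r+1}$ plus terms of lower degree
in $z$. So the component
\[
\ka_{[0,m-r-2]}(-\phi)\to\ka_{[r+1,m-1]}
\]
of $\beta$ is triangular with diagonal entries $t$, and can be cancelled. This does
not affect the component
\[
\ka_{[0,m-r-2]}(-\phi-\gamma)\to\ka_{[r+1,m-1]}(-\gamma)
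\]
of $\alpha$, which is triangular with diagonal entries $-t$. Cancelling it too, we
are left with a monad
\[
\ka_{[m-r-1,m-r-1]}(-\phi-\gamma)\to
\ka_{[m-r-1,m-1]}(-\phi)\oplus\ka_{[0,r]}(-\gamma)\to\ka_{[r,r]} .
\]
Its twist by $\ko(rp)$ has the terms in \eqref{ein}.
\end{proof}

\begin{sub}\label{syz}{\bf Syzygies.}\rm\
The surjection $B\to\ko$ is given by $2r+2$ forms of positive degree without a
common zero. They form a regular sequence. Let $M$ be the quotient of $R$ by these
forms and let $K=\ker(B\to\ko)$. The Koszul complex breaks into exact sequences
\[
0\to\Lambda^jK\to\Lambda^jB\to\Lambda^{j-1}K\to0 .
\]
The Koszul complex of graded modules resolves $M$, and line bundles have no
intermediate cohomology. By induction on $j$ this gives:
\begin{itemize}
\item[(i)] for $j\ge1$ the module $H^0_*(\Lambda^jK)$ is the image of
$H^0_*(\Lambda^{j+1}B)$;
\item[(ii)] for $1\le i\le2r$ and $0\le j\le 2r$ the module $H^i_*(\Lambda^jK)$ is
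$M$ if $i=j$, and is zero otherwise.
\end{itemize}
The exact sequence
\begin{equation}\label{KN}
0\to\ko(-c)\to K\to N\to0
\end{equation}
then shows that $H^1_*(N)=M$ is cyclic and nonzero.
\end{sub}

\begin{sub}\label{iotat}{\bf Lemma.}\;
If $r=1$ and $t\ne0$, then
\[
\iota(E_t)=|mp-q|+|(m-2)p-q|-mp-q
\]
and
\[
4c_2(E_t)-c_1(E_t)^2=4mpq-((m-2)p-q)^2 .
\]
\end{sub}

\begin{proof}
The four forms have degrees $q,\,mp$ and $p+q,\,(m-1)p$, and each of these two
pairs has sum $c$. By \ref{syz}(i), the first twist of $K$ with a nonzero section
is the sum of the two smallest degrees, which is
\[
\delta=\min\{q,mp\}+\min\{p+q,(m-1)p\}.
\]
The four degrees are not all equal, so $\delta<c$. By \eqref{KN}, $\delta$ is also
the first twist of $N$ with a nonzero section. As $c_1(N)=-c$, we get
$\iota(N)=c-2\delta$, which is the first formula. The monad \eqref{ein} gives
$c_2(N)=mpq+(m-1)p(p+q)$, and the second formula follows.
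\end{proof}

In higher rank a sufficient condition for stability will be enough.

\begin{sub}\label{stable}{\bf Lemma.}\;
If $rmp/(r+2)<q\le(m-r)p$, then $E_t$ is stable for $t\ne0$.
\end{sub}

\begin{proof}
Suppose that $G\subset N$ is a saturated subsheaf of rank $s$, $0<s<2r$, with
$\mu(G)\ge\mu(N)=-c/2$. By Proposition \ref{bundle} we have $N\simeq N^\vee(-c)$.
So $(N/G)^\vee(-c)$ is a subsheaf of $N$ of rank $2r-s$ and slope at least $-c/2$,
and we may assume $s\le r$. Write $\det G=\ko(-e)$. Then $e\le sc/2$, and $G$
defines a nonzero section of $(\Lambda^sN)(e)$ which is decomposable at the general
point.

From \eqref{KN} we obtain the resolution
\[
0\to\ko(-sc)\to\dots\to(\Lambda^{s-1}K)(-c)\to\Lambda^sK\to\Lambda^sN\to0,
\]
and therefore
\begin{equation}\label{bound}
h^0\bigl((\Lambda^sN)(e)\bigr)\le\sum_{i=0}^s h^i\bigl((\Lambda^{s-i}K)(e-ic)\bigr).
\end{equation}
The first inequality in the hypothesis means $c/2<q(r+1)/r$. Since $s\le r$, it
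implies $e<(s+1)q$. By the second inequality all summands of $B$ have degree at
most $-q$. So the term $i=0$ in \eqref{bound} vanishes by \ref{syz}(i).

By \ref{syz}(ii), the only other term which can be nonzero is the one with $i=s/2$,
and it equals $\dim M_{e-sc/2}$. Hence $s$ is even, $e=sc/2$, and
$H^0((\Lambda^sN)(e))$ is one-dimensional.

Let $\pi\in H^0((\Lambda^2N)(c))$ be the bivector inverse to the symplectic form.
Then $\pi^{s/2}$ spans $H^0((\Lambda^sN)(e))$. Its exterior square $\pi^s$ vanishes
nowhere, because $s\le r$. A decomposable $s$-vector has square zero, so this is a
contradiction.
\end{proof}

\section{The special member}

\begin{sub}\label{section}{\bf Lemma.}\;
The bundle $E_0$ has an invertible subsheaf $L$ with
\[
\deg L-\mu(E_0)=\tfrac12\bigl((m-2)p-q\bigr).
\]
\end{sub}

\begin{proof}
The pair $\sigma=(g_r,-f_r)$ is a nonzero section of the middle term of
\eqref{monad} twisted by $\ko(\phi+q)$. For $t=0$ the polynomial $fg_r-gf_r$ has
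degree less than $r$ in $z$, so $\beta(\sigma)=0$. The same twist of the left term
is $\ka_{[0,m-r-1]}(-rp)$, which has no nonzero sections. Hence $\sigma$ gives a
nonzero map $L=\ko(-\phi-q)\to E_0$. Finally
$-\phi-q+d/2=((m-2)p-q)/2$.
\end{proof}

For $r=1$ we can compute the cohomology of $E_0$ exactly. In this case we write
\[
f=u+xz+tz^2,\qquad g=v+yz,
\]
where $x,y,u,v$ have degrees $p,\,q,\,2p,\,p+q$.

\begin{sub}\label{special}{\bf Proposition.}\;
Let $r=1$. There is an exact sequence
\begin{equation}\label{serre}
0\to R(-d)\to H^0_*(E_0)\to I\to0,\qquad I=(uy-vx)+(u,v)^m\subset R .
\end{equation}
The module $H^1_*(E_0)$ has exactly $m-1$ minimal generators, and
\[
\iota(E_0)=\max\{(m-2)p-q,\ q-(3m-2)p\}.
\]
\end{sub}

\begin{proof}
The terms of \eqref{monad} are sums of line bundles on $\P_3$. Hence $H^0_*(E_0)$
and $H^1_*(E_0)$ are the cohomology modules of the associated complex of free
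$R$-modules, placed in degrees $-1,0,1$. The forms $x,y,u,v$ are a homogeneous
system of parameters of $R$. So $Q=\C[x,y,u,v]$ is a polynomial ring, and $R$ is a
free graded $Q$-module. Our complex is $C\otimes_QR$, where $C$ is given by the same
matrices over $Q$. It suffices to compute the cohomology of $C$.

Let $C''$ be the full Koszul complex of $u+xz,\ v+yz$ on $Q[z]/(z^m)$, placed in
degrees $-1,0,1$. These two elements are polynomial coordinates of $Q[z]/(z^m)$ over
\[
D=\C[x,y,z]/(z^m).
\]
So the only cohomology of $C''$ is $H^1(C'')=D$. Here $Q$ acts on $D$ through the
homomorphism
\[
\rho:Q\to D,\qquad x\mapsto x,\quad y\mapsto y,\quad u\mapsto-xz,\quad v\mapsto-yz .
\]

Let $C'\subset C''$ be the subcomplex obtained by omitting the summand generated by
$z^{m-1}$ in degree $-1$. This summand is $Q(-d)$, so $H^0(C')=Q(-d)$ and
$H^1(C')=D$. The complex $C$ is the quotient of $C'$ by the summand $Q\cdot1$ in
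degree 1. This gives the exact sequence
\[
0\to Q(-d)\to H^0(C)\to Q\xra{\ \rho\ }D\to H^1(C)\to0 .
\]

The formulas for $\rho$ also define a map $Q\to\C[x,y,z]$. Its image has dimension
3, so its kernel is generated by the irreducible polynomial $uy-vx$. It takes the
degree in $u,v$ to the degree in $z$. Hence $\ker\rho=(uy-vx)+(u,v)^m$, and
tensoring with $R$ gives \eqref{serre}.

Next, $D/(x,y,u,v)D=\C[z]/(z^m)$, and the image of $Q$ in this quotient is
$\C\cdot1$. So $z,\dots,z^{m-1}$ is a minimal system of generators of $H^1(C)$, and
therefore of $H^1(C)\otimes_QR$.

Both $d$ and $m(p+q)$ exceed $2p+q$. By \eqref{serre} the lowest degree occurring in
$H^0_*(E_0)$ is thus $\min\{2p+q,\,2mp\}$. Since $c_1(E_0)=-d$, we obtain
$\iota(E_0)=d-2\min\{2p+q,\,2mp\}$, which is the stated value.
\end{proof}

\begin{sub}{\bf Remark.}\rm\
The sequence \eqref{serre} presents $E_0$ by the Serre construction. The
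corresponding curve is a structure of multiplicity $m$ on $\{u=v=0\}$, contained in
the surface $uy=vx$. This surface is responsible for the section in Lemma
\ref{section}.
\end{sub}

\section{Jumps of the order of instability}

\begin{sub}\label{main}{\bf Theorem.}\;
Let $a\ne b$ be integers. There is a family $\be$ of rank-2 vector bundles on $\P_3$
with
\[
\iota(E_t)=a\quad\text{for all }t\ne0,\qquad \iota(E_0)=b
\]
if and only if $a<b$ and $a\equiv b\pmod 2$. In that case the bundles $E_t$,
$t\ne0$, can be chosen to be twists of generalized null correlation bundles.

In particular, every positive integer is the order of instability of a vector bundle
on $\P_3$ which is a limit of stable bundles.
\end{sub}

\begin{proof}
The conditions are necessary, because $\iota$ is upper semicontinuous and $c_1$ is
constant. For the converse we take the family of Proposition \ref{bundle} with
$r=p=1$. By Lemma \ref{iotat} and Proposition \ref{special}, for $t\ne0$,
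\begin{align*}
\iota(E_t)&=|m-q|+|m-2-q|-m-q,\\
\iota(E_0)&=\max\{m-2-q,\ q-3m+2\}.
\end{align*}
We distinguish three cases. In each of them $q\ge1$ and $m\ge3$.

(1) If $b\ge0$, put $q=(b-a)/2$ and $m=b+q+2$. Then $q\le m-2$, so that
$\iota(E_0)=m-2-q=b$ and $\iota(E_t)=m-2-3q=a$.

(2) If $b=-1$, put $m=(3-a)/2$ and $q=m-1$. Then
$\iota(E_0)=\max\{-1,1-2m\}=-1$ and $\iota(E_t)=3-2m=a$.

(3) If $b\le-2$, put $m=-(a+b)/2$ and $q=m-2-b$. Then $q\ge m$, so that
$\iota(E_t)=q-3m+2=a$ and $\iota(E_0)=\max\{b,a\}=b$.

The statement on the general member is Proposition \ref{general}.
\end{proof}

For a curve $Y\subset\P_3$ let $s(Y)$ be the least degree of a surface containing
$Y$. The Rao module of $Y$ is $H^1_*(\ki_Y)$.

\begin{sub}\label{curves}{\bf Corollary.}\;
Let $q\ge1$ and $m\ge q+2$. There are an open neighbourhood $T$ of $0\in\A^1$, an
integer $e$, and a smooth family of connected curves $Y_t\subset\P_3$, $t\in T$, with
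$\omega_{Y_t}\simeq\ko_{Y_t}(e-4)$, such that for $t\ne0$:
\begin{itemize}
\item[(i)] $s(Y_t)=s(Y_0)+q$;
\item[(ii)] the Rao module of $Y_t$ is cyclic, and that of $Y_0$ has $m-1$ minimal
generators;
\item[(iii)] if $q+2<m<3q+2$, then $2s(Y_0)<e<2s(Y_t)$.
\end{itemize}
\end{sub}

\begin{proof}
Take $\be$ with $r=p=1$, so that $\iota(E_0)=m-2-q$ and $\iota(E_t)=m-2-3q$ for
$t\ne0$. Choose $n$ so large that $\be(n)$ is generated by finitely many global
sections, $c_2(E_0(n))>0$, $H^1(E_0^\vee(-n))=0$, and $e=c_1(E_0(n))$ exceeds
$|\iota(E_t)|$ for all $t$.

By Bertini's theorem, the restriction to $t=0$ of a general linear combination of
these sections vanishes transversally along a curve $Y_0$. The zero scheme of this
combination is proper over $\A^1$, and it is smooth over $\A^1$ along $Y_0$. Hence it
is a smooth family of curves over a neighbourhood $T$ of $0$. For $t\in T$ we have
the exact sequence
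\[
0\to\ko\to E_t(n)\to\ki_{Y_t}(e)\to0,
\]
and $\omega_{Y_t}\simeq\ko_{Y_t}(e-4)$ by adjunction. As
$H^1(\ki_{Y_0})=H^1(E_0^\vee(-n))=0$, the curve $Y_0$ is connected, and so are all
$Y_t$.

The sequence identifies the Rao module with a shift of $H^1_*(E_t)$. Thus (ii)
follows from \ref{syz} and Proposition \ref{special}. For $j<e$ it also gives
$H^0(\ki_{Y_t}(j))=H^0(E_t(n+j-e))$. Therefore $2s(Y_t)=e-\iota(E_t)$ for all
$t\in T$, which proves (i) and (iii).
\end{proof}

\begin{sub}\label{higher}{\bf Theorem.}\;
For all positive integers $r$ and $k$ there is a family $\be$ of vector bundles of
rank $2r$ on $\P_{2r+1}$ such that $E_t$ is stable for every $t\ne0$, while $E_0$ has
an invertible subsheaf of degree at least $\mu(E_0)+k$.
\end{sub}

\begin{proof}
Choose integers $j\ge\max\{r,\,2k+2\}$ and $m>j(r+2)/2$, and put $p=1$, $q=m-j$.
Then $m\ge r+1$ and $rm/(r+2)<q\le m-r$. So $E_t$ is stable for $t\ne0$ by Lemma
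\ref{stable}. The subsheaf of Lemma \ref{section} satisfies
$\deg L-\mu(E_0)=(j-2)/2\ge k$.
\end{proof}

\section{Two examples on $\P_3$}

In this section $r=p=q=1$. Thus $x,y$ are linear forms and $u,v$ are quadrics, and
the four have no common zero.

\begin{sub}\label{ex1}{\bf Example.}\rm\
Let $m=4$, so that $d=7$. By Lemma \ref{iotat} the bundles $E_t(3)$ have $c_1=-1$ and
$c_2=4$. They are the cohomology of the monads
\[
\bigoplus_{j=-3}^{-1}\ko(j)\xra{\ \alpha\ }\bigoplus_{j=-2}^{1}\ko(j)^{\oplus2}
\xra{\ \beta\ }\bigoplus_{j=0}^{2}\ko(j).
\]
In the bases of powers of $z$ used in \eqref{monad},
\[
\beta=\begin{pmatrix}
x&u&0&0&y&v&0&0\\
t&x&u&0&0&y&v&0\\
0&t&x&u&0&0&y&v
\end{pmatrix},
\]
\[
\alpha^{\mathsf T}=\begin{pmatrix}
v&y&0&0&-u&-x&-t&0\\
0&v&y&0&0&-u&-x&-t\\
0&0&v&y&0&0&-u&-x
\end{pmatrix}.
\]
For $t\ne0$ the monad reduces to
\[
\ko(-3)\to\ko(-2)\oplus\ko(-1)\oplus\ko\oplus\ko(1)\to\ko(2).
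\]
Here $\iota(E_t)=-1$, so these bundles are stable.

The vector $\sigma=(y,0,0,0,-x,0,0,0)^{\mathsf T}$ satisfies
$\beta\sigma=(0,ty,0)^{\mathsf T}$. At $t=0$ it is a nonzero section of $E_0(3)$, a
bundle with $c_1=-1$. Thus $E_0$ is unstable, with $\iota(E_0)=1$.
\end{sub}

\begin{sub}\label{ex2}{\bf Example.}\rm\
Let $m=9$, so that $d=12$, and put $F_t=E_t(6)$. By Lemma \ref{iotat} and Proposition
\ref{special},
\[
c_1(F_t)=c_2(F_t)=0,\qquad \iota(F_t)=4\ \ (t\ne0),\qquad\iota(F_0)=6 .
\]
By Atiyah and Rees \cite{AR}, a topological rank-2 bundle $F$ on $\P_3$ with $c_1=0$
is determined by $c_2$ and one further invariant modulo 2. For holomorphic $F$ this
invariant is the parity of $h^0(F(-2))+h^1(F(-2))$.

For $t\ne0$ we have $F_t(-2)=N(3)$, and the four forms of \ref{syz} have degrees
$1,2,8,9$. Hence $h^0(N(3))=1$ and $h^1(N(3))=\dim M_3=7$. The sum is even, so all
bundles of the family are topologically trivial.

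Now pull this family back by a finite map $\P_3\to\P_3$ given by forms of degree $k$.
Up to a twist, the result is the family of Proposition \ref{bundle} for the pulled
back forms, with $p=q=k$ and $m=9$. Its members are again topologically trivial, and
the order of instability jumps from $4k$ to $6k$. Thus the topological type alone
does not even bound the jump.
\end{sub}

\begin{thebibliography}{MMMM}

\bibitem[AO]{AO} {\bf Ancona V., Ottaviani G.} {\it Stability of special instanton
bundles on $\P^{2n+1}$,} Trans. Amer. Math. Soc. 341 (1994), 677--693.

\bibitem[AR]{AR} {\bf Atiyah M.F., Rees E.} {\it Vector bundles on projective
3-space,} Invent. Math. 35 (1976), 131--153.

\bibitem[BC]{BC} {\bf Ballico E., Ciliberto C.} (eds.) {\it Algebraic Curves and
Projective Geometry (Trento 1988),} Lecture Notes in Math. 1389, Springer, 1989.

\bibitem[E]{Ein} {\bf Ein L.} {\it Generalized null correlation bundles,} Nagoya
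Math. J. 111 (1988), 13--24.

\bibitem[EH]{EH} {\bf Ellia Ph., Hartshorne R.} {\it Smooth specializations of space
curves: questions and examples,} in: Commutative Algebra and Algebraic Geometry
(Ferrara), Lecture Notes in Pure and Appl. Math. 206, Dekker, 1999.

\bibitem[Hp]{Hp} {\bf Hoppe H.J.} {\it Generischer Spaltungstyp und zweite
Chernklasse stabiler Vektorraumb\"undel vom Rang 4 auf $\P_4$,} Math. Z. 187 (1984),
345--360.

\bibitem[Ho]{Ho} {\bf Horrocks G.} {\it Examples of rank three vector bundles on
five-dimensional projective space,} J. London Math. Soc. (2) 18 (1978), 15--27.

\bibitem[Ku]{Ku} {\bf Kumar S.} {\it An approach towards the Koll\'ar--Peskine
problem via the instanton moduli space,} arXiv:1202.1267.

\bibitem[MK]{MK} {\bf Mohan Kumar N.} {\it Smooth degeneration of complete
intersection curves in positive characteristic,} Invent. Math. 104 (1991), 313--319.

\bibitem[KPR]{KPR} {\bf Mohan Kumar N., Peterson C., Rao A.P.} {\it Degenerating
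families of rank two vector bundles,} Proc. Amer. Math. Soc. 131 (2003).

\bibitem[OSS]{OSS} {\bf Okonek C., Schneider M., Spindler H.} {\it Vector Bundles on
Complex Projective Spaces,} Birkh\"auser, 1980.

\bibitem[OS]{OS} {\bf Okonek C., Spindler H.} {\it Mathematical instanton bundles on
$\P^{2n+1}$,} J. Reine Angew. Math. 364 (1986), 35--50.

\bibitem[R]{Rao} {\bf Rao A.P.} {\it A family of vector bundles on $\P^3$,} in: Space
Curves (Rocca di Papa 1985), Lecture Notes in Math. 1266, Springer, 1987.

\bibitem[ST]{ST} {\bf Spindler H., Trautmann G.} {\it Special instanton bundles on
$\P_{2N+1}$, their geometry and their moduli,} Math. Ann. 286 (1990), 559--592.

\bibitem[St]{St} {\bf Str\o mme S.A.} {\it Deforming vector bundles on the projective
plane,} Math. Ann. 263 (1983), 385--397.

\end{thebibliography}
\end{document}
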